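\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Bergman projection on hyperbolic BMO]{Bergman projection on hyperbolic BMO: arbitrary radial weights, exponents and radii}
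\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bergman projection, Bloch space, doubling weight, hyperbolic metric, mean oscillation.}
\subjclass[2020]{Primary 30H20, 30H30, 30H35, 47B34}

\begin{abstract}
Let $\BMO(\Delta)_{\om,p,r}$ be the space of functions whose $L^p_\om$-mean oscillation on hyperbolic discs of radius $r$ is bounded. We determine all radial weights $\om$, exponents $0<p<\infty$ and radii $0<r<\infty$ for which the Bergman projection $P_\om$ is bounded from this space to the Bloch space. The answer does not depend on $p$.

Boundedness holds for some radius, or equivalently for all large radii, if and only if $\om$ is two-sided doubling. This removes both the a priori hypothesis on the weight and the restriction $p>1$ from a theorem of Pel\'aez and R\"atty\"a. For a prescribed radius, two-sided doubling is not sufficient, even for strictly positive weights. The exact condition involves the number of disjoint annuli that each carry half of the mass of some hyperbolic disc.
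\end{abstract}

\maketitle

\section{Introduction and main results}

The Bergman projection of a standard weight maps $L^\infty$ onto the Bloch space $\B$ of the unit disc $\D$, but $\B$ is not contained in $L^\infty$. A natural domain containing both spaces is $\BMO$ in the hyperbolic metric, see \cite{BBCZ} and \cite[Chapter~8]{Zhu}. Pel\'aez and R\"atty\"a \cite{PR2023} showed that, for a large class of radial weights, the weighted Bergman projection is a genuine projection of the corresponding weighted $\BMO$ onto $\B$. In this paper we find out exactly when this happens, with no restriction on the weight or on the parameters of the space. The statements require some notation.

A radial weight is a non-negative $\om\in L^1([0,1))$, extended to $\D$ by $\om(z)=\om(|z|)$. We always assume that $\widehat\om(s)=\int_s^1\om(t)\,dt>0$ for $0\le s<1$. We write $\om_x=\int_0^1s^x\om(s)\,ds$, $\om(E)=\int_E\om\,dA$ and $L^p_\om=L^p(\D,\om\,dA)$, where $dA$ is the normalized area measure. The Bergman projection of $f\in L^1_\om$ is the analytic function
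\begin{equation}\label{eq:P}
P_\om(f)(z)=\sum_{n=0}^\infty\frac{z^n}{2\om_{2n+1}}\int_\D f(\z)\overline{\z}^{\,n}\om(\z)\,dA(\z),\quad z\in\D.
\end{equation}
The Bloch space consists of the analytic $g$ with $\|g\|_*=\sup_{z\in\D}(1-|z|^2)|g'(z)|<\infty$.

We write $\om\in\DD$ if $\widehat\om(s)\le C\widehat\om(\frac{1+s}2)$ on $[0,1)$ for some $C>0$. We write $\om\in\Dd$ if $\widehat\om(s)\ge C\widehat\om(1-\frac{1-s}K)$ on $[0,1)$ for some $C,K>1$, and $\om\in\M$ if $\om_x\ge C\om_{Kx}$ on $[1,\infty)$ for some $C,K>1$. The two-sided doubling weights form the class $\DDD=\DD\cap\Dd$. By \cite[Theorems~1 and~3]{PR2021}, $P_\om:L^\infty\to\B$ is bounded if and only if $\om\in\DD$, it is bounded and onto if and only if $\om\in\DDD$, and $\DDD=\DD\cap\M$.

Let $\beta(z,\z)=\operatorname{artanh}\left|\frac{z-\z}{1-\overline z\z}\right|$ and $\Delta(z,r)=\{\z\in\D:\beta(z,\z)<r\}$. For $f\in L^1_\om$ and $0<p,r<\infty$, put
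$$
\widehat f_{r,\om}(z)=\frac1{\om(\Delta(z,r))}\int_{\Delta(z,r)}f\om\,dA
$$
and
$$
\MO_{\om,p,r}(f)(z)=\left(\frac1{\om(\Delta(z,r))}\int_{\Delta(z,r)}|f-\widehat f_{r,\om}(z)|^p\om\,dA\right)^{\frac1p}.
$$
If $\om(\Delta(z,r))=0$, both quantities are defined to be zero, so that a null disc imposes no condition on $f$. The space $\BMO(\Delta)_{\om,p,r}$ consists of the $f\in L^1_\om\cap L^p_\om$ such that
$$
\|f\|_{\BMO(\Delta)_{\om,p,r}}=\sup_{z\in\D}\MO_{\om,p,r}(f)(z)<\infty.
$$
For $p\ge1$ and weights without null discs this is the definition used in \cite{PR2023}. Since this quantity vanishes on constants, boundedness of $P_\om:\BMO(\Delta)_{\om,p,r}\to\B$ means that $\|P_\om(f)\|_*\le C\|f\|_{\BMO(\Delta)_{\om,p,r}}$. The remaining value $P_\om(f)(0)$ is just the $\om$-mean of $f$ over $\D$. Our starting point is \cite[Theorem~1]{PR2023}.

\begin{lettertheorem}\label{th:A}
Let $1<p<\infty$ and $\om\in\M$. Then each of the conditions $\om\in\DD$ and $P_\om:L^\infty\to\B$ bounded is equivalent to the following one: for all sufficiently large $r$, the space $\BMO(\Delta)_{\om,p,r}$ is independent of $r$ and $P_\om$ maps it boundedly into $\B$.
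\end{lettertheorem}

The independence of large radii, for $\om\in\DDD$, comes from \cite[Theorem~11]{PPR}. Later work on these spaces includes descriptions by Berezin-type transforms and applications to Toeplitz operators \cite{DGHY,DHWW}, and the kernel estimates behind Theorem~\ref{th:A} have been sharpened in \cite{PRWW}. The $\BMO$ theory in \cite{DGHY,DHWW} is set in the class $\DDD$, with $p\ge1$ and $r$ large. To our knowledge, the boundedness of $P_\om$ on $\BMO(\Delta)_{\om,p,r}$ has not been decided for weights outside $\M$, for $p<1$, or for a prescribed radius. Our first result concerns the first two of these cases.

\begin{theorem}\label{th:1}
Let $\om$ be a radial weight. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $P_\om:\BMO(\Delta)_{\om,p,r}\to\B$ is bounded for some $0<p<\infty$ and some $0<r<\infty$;
\item[\rm(ii)] There exists $r_0=r_0(\om)>0$ such that $P_\om$ is a bounded projection of $\BMO(\Delta)_{\om,p,r}$ onto $\B$ for all $0<p<\infty$ and all $r\ge r_0$;
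\item[\rm(iii)] $P_\om:L^\infty\to\B$ is bounded and onto;
\item[\rm(iv)] $\om\in\DDD$.
\end{itemize}
\end{theorem}

Thus the hypothesis $\om\in\M$ of Theorem~\ref{th:A} is in fact a consequence of the boundedness on $\BMO$. This is not an effect of null discs. The weight $\om(s)=(1-s)^{-1}(\log\frac e{1-s})^{-2}$ is essentially constant on hyperbolic discs of fixed radius and belongs to $\DD\setminus\DDD$. Its projection is therefore bounded from $L^\infty$ to $\B$, but not from any $\BMO(\Delta)_{\om,p,r}$. For $p<1$ it is essential that the oscillation is measured from the mean, as we show at the end of the paper.

One would hope that $r\ge r_0$ could be replaced by the mere requirement that no disc of radius $r$ is null. This turns out to be false, and the correct condition is of a different nature. For $j\ge0$, write
$$
\rho_j=1-2^{-j},\qquad I_j=[\rho_j,\rho_{j+1}].
$$
We say that an annulus $A=\{\z:a<|\z|<b\}$, where $0\le a<b\le1$, \emph{dominates} a disc $\Delta$ if $\om(A\cap\Delta)\ge\frac12\om(\Delta)$. Let $N_l(\om,r)\in\N\cup\{\infty\}$ be the supremum of the number of pairwise disjoint annuli each of which dominates some disc $\Delta(t,r)$ with $t\in I_l$. Then $N_l(\om,r)\ge1$, and $N_l(\om,r)=\infty$ if one of these discs is null. The following theorem is the main result of the paper.

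\begin{theorem}\label{th:2}
Let $\om$ be a radial weight, $0<p<\infty$ and $0<r<\infty$. Then $P_\om:\BMO(\Delta)_{\om,p,r}\to\B$ is bounded if and only if $\om\in\DD$ and
\begin{equation}\label{eq:cond}
\sup_{j\ge0}\frac1{\widehat\om(\rho_j)}\sum_{l=j}^\infty\min\left\{N_l(\om,r),2^{l-j}\right\}\widehat\om(\rho_l)<\infty.
\end{equation}
Moreover, in this case $P_\om$ is a projection onto $\B$, and the analytic functions in $\BMO(\Delta)_{\om,p,r}$ are precisely the Bloch functions.
\end{theorem}

The minimum in \eqref{eq:cond} lies between $1$ and $2^{l-j}$. The lower extreme gives the class $\Dd$, and hence Theorem~\ref{th:1}. The upper extreme tells exactly when the decay of $\widehat\om$ alone guarantees boundedness for a given radius.

\begin{theorem}\label{th:3}
Let $\om\in\DDD$, $0<p<\infty$ and $0<r<\infty$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $P_\nu:\BMO(\Delta)_{\nu,p,r}\to\B$ is bounded for each radial weight $\nu$ with $\widehat\nu\asymp\widehat\om$;
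\item[\rm(ii)] The same holds for each strictly positive radial weight $\nu$ with $\widehat\nu\asymp\widehat\om$;
\item[\rm(iii)] $\displaystyle\int_a^1\frac{\widehat\om(s)}{(1-s)^2}\,ds\lesssim\frac{\widehat\om(a)}{1-a}$ for $0\le a<1$.
\end{itemize}
\end{theorem}

For instance, if $\widehat\nu(s)\asymp(1-s)^{\alpha+1}$ with $\alpha>0$, then every radius is admissible. On the other hand, given $-1<\alpha\le0$ and any $r$, there is a strictly positive $\nu\in\DDD$ with $\widehat\nu(s)\asymp(1-s)^{\alpha+1}$ for which boundedness fails for every $p$.

The proof of Theorem~\ref{th:A} goes through small Hankel operators and the splitting of $\BMO$ into functions of bounded oscillation and of bounded averages from \cite{PPR}. We use neither. By the invariant mean value property, $P_\om(f)$ depends only on the averages $\widehat f_{r,\om}$, which is what makes exponents $p<1$ accessible. We then compare these averages on different circles. The radial distributions of $\om$ on the discs $\Delta(t,r)$ are ordered in $t$, in the sense of total positivity \cite{Karlin} up to an absolute constant. We deduce that $N_l(\om,r)$ measures how much a $\BMO$ function can change across $I_l$. The other tools are the theorem of John and Str\"omberg \cite{John,Stromberg} and smooth dyadic decompositions of power series, whose use for doubling weights we borrow from \cite{PR2016,PR2021}.

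As usual, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Unless otherwise stated, the constants may depend on the weights, $p$ and $r$, but on nothing else.

\section{Distribution of a radial weight on hyperbolic discs}

From now on $r$ is fixed, and we abbreviate
$$
N_l=N_l(\om,r),\qquad w_j=\widehat\om(\rho_j),\qquad W(t)=\om(\Delta(t,r)).
$$
For $j<0$ we set $\rho_j=0$. We first record some known facts. The moment estimate is contained in \cite[Lemma~2.1]{Pel}, and the rest follows from the definitions by iteration and the monotonicity of $\widehat\om$.

\begin{letterlemma}\label{le:B}
Let $\om$ be a radial weight.
\begin{itemize}
\item[\rm(i)] $\om\in\DD$ if and only if $w_j\lesssim w_{j+1}$ for $j\ge0$. In this case $\om_x\asymp\widehat\om(1-\frac1x)$ for $x\ge1$.
\item[\rm(ii)] $\om\in\Dd$ if and only if there exists $m\in\N$ such that $w_{j+m}\le w_j/2$ for all $j\ge0$, and this holds if and only if $\sum_{l\ge j}w_l\lesssim w_j$ for $j\ge0$.
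\end{itemize}
\end{letterlemma}

For $0\le t<1$ and $0<s<1$, define $\theta(t,s)\in[0,\pi]$ by
$$
\{\xi\in(-\pi,\pi):se^{i\xi}\in\Delta(t,r)\}=(-\theta(t,s),\theta(t,s)).
$$
On $\Delta(t,r)$ we have $1-|\z|\asymp1-t$ and $|\z-t|\lesssim1-t$. Hence we may fix $\kappa=\kappa(r)\in\N$ such that $\beta(0,\rho_\kappa)>r$ and
\begin{equation}\label{eq:kappa}
\Delta(t,r)\subset\{\rho_{l-\kappa}\le|\z|<\rho_{l+\kappa}\},\qquad2\theta(t,s)\le2^{\kappa-l},\qquad t\in I_l,\quad l\ge0.
\end{equation}
Since $W(t)=\frac2\pi\int_0^1\theta(t,s)s\om(s)\,ds$, it follows that
\begin{equation}\label{eq:Wupper}
W(t)\lesssim2^{-l}w_l,\quad t\in I_l,\quad\text{provided }\om\in\DD.
\end{equation}
If $W(t)>0$, we define a probability measure on $(0,1)$ by
$$
d\mu_t(s)=\frac{2\theta(t,s)s\om(s)}{\pi W(t)}\,ds.
$$
Then the annulus $\{a<|\z|<b\}$ dominates $\Delta(t,r)$ if and only if $\mu_t((a,b))\ge\frac12$. Moreover, for measurable $h\ge0$ and $x\in\RR$,
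\begin{equation}\label{eq:polar}
\frac1{W(t)}\int_{\Delta(te^{ix},r)}h\om\,dA=\int_0^1\frac1{2\theta(t,s)}\int_{-\theta(t,s)}^{\theta(t,s)}h(se^{i(x+\xi)})\,d\xi\,d\mu_t(s).
\end{equation}

Write $u=\beta(0,s)$ and $v=\beta(0,t)$. The hyperbolic law of cosines reads
$$
\cosh2\beta(t,se^{i\xi})=\cosh2(u-v)+2\sinh2u\,\sinh2v\,\sin^2\frac\xi2.
$$
If $t\ge\rho_\kappa$, then $-s\notin\Delta(t,r)$, and therefore
\begin{equation}\label{eq:theta}
\sin\frac{\theta(t,s)}2=\frac{H(u-v)}{\sqrt{\sinh2u\,\sinh2v}},
\end{equation}
where $H(x)=\sqrt{\sinh(r+x)\sinh(r-x)}$ for $|x|<r$ and $H(x)=0$ otherwise. In particular, $\theta(t,s)$ is continuous in $t\ge\rho_\kappa$, and so is $\mu_t(E)$ for each Borel set $E$, as long as $W(t)>0$.

The first lemma describes the way in which $\mu_t$ moves outwards with $t$. We denote by $\mu_t\wedge\mu_{t'}$ the measure whose density is the minimum of the two densities, and by $\|\mu_t\wedge\mu_{t'}\|$ its total mass.

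\begin{lemma}\label{le:order}
Let $\rho_\kappa\le t\le t'<1$ and $W(t)W(t')>0$. Then the following statements hold:
\begin{itemize}
\item[\rm(i)] If $E,E'\subset(0,1)$ are intervals and $E$ lies to the left of $E'$, then
$$
\mu_t(E')\mu_{t'}(E)\le3\mu_t(E)\mu_{t'}(E');
$$
\item[\rm(ii)] $\mu_t((a,1))\,\mu_{t'}((0,a))\le5\|\mu_t\wedge\mu_{t'}\|$ for all $0<a<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $H$ is log-concave because $\log\sinh$ is concave. Hence
$$
H(u'-v)H(u-v')\le H(u-v)H(u'-v'),\quad u\le u',\quad v\le v',
$$
since the two pairs of arguments have the same sum and the pair on the right lies between the pair on the left. Let $d$ and $d'$ be the densities of $\mu_t$ and $\mu_{t'}$. Then \eqref{eq:theta}, the inequalities $2\sin\frac\theta2\le\theta\le\pi\sin\frac\theta2$ and $\pi^2/4<3$ give
\begin{equation}\label{eq:TP}
d(s')d'(s)\le3d(s)d'(s'),\quad s\le s'.
\end{equation}
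Integration over $E\times E'$ yields (i).

To prove (ii), let $e=\min\{d,d'\}$. For $s\le s'$ we have
$$
d(s')d'(s)\le e(s')d'(s)+d(s')e(s)+3e(s)e(s').
$$
This is trivial if $e(s')=d(s')$ or $e(s)=d'(s)$, and in the remaining case it follows from \eqref{eq:TP}. It remains to integrate over $s<a<s'$.
\end{proof}

The next two lemmas are the two sides of the role played by $N_l$. The first shows that $I_l$ can be crossed in about $N_l$ steps within which the measures overlap substantially. Set $\delta=10^{-3}$.

\begin{lemma}\label{le:chain}
Let $l\ge\kappa$ and $N_l<\infty$. Then $I_l$ is the union of at most $N_l+1$ consecutive closed intervals $Q$ such that $\|\mu_t\wedge\mu_{t'}\|\ge\delta$ whenever $t$ and $t'$ belong to the same $Q$.
\end{lemma}

\begin{proof}
Since $N_l<\infty$, we have $W>0$ on $I_l$. Let $t_0=\rho_l$. Given $t_i\in I_l$, choose $a_i$ with $\mu_{t_i}((a_i,1))=\frac14$. If $\mu_t((a_i,1))<\frac34$ for all $t\in[t_i,\rho_{l+1}]$, put $Q_i=[t_i,\rho_{l+1}]$ and stop. Otherwise let $t_{i+1}$ be the first $t>t_i$ with $\mu_t((a_i,1))=\frac34$, put $Q_i=[t_i,t_{i+1}]$ and continue. In the latter case $a_i<a_{i+1}$ and $\mu_{t_{i+1}}((a_i,a_{i+1}))=\frac12$. Each continuation thus produces a dominating annulus disjoint from the previous ones, and so there are at most $N_l+1$ intervals.

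If $t\in Q_i$, then $\mu_t((0,a_i))\ge\frac14$. Lemma~\ref{le:order}(i), applied to $t_i\le t$, then gives $\mu_t((a_i,1))\ge\frac1{48}$. Consequently, Lemma~\ref{le:order}(ii) yields $\|\mu_t\wedge\mu_{t'}\|\ge\frac1{960}$ for $t\le t'$ in $Q_i$.
\end{proof}

The second lemma provides radial $\BMO$ functions that increase by as much as $N_l$ near $I_l$.

\begin{lemma}\label{le:count}
Let $l\ge3\kappa$, and let $M\in\N$ satisfy $M\le N_l$. Then there exists a non-decreasing $\phi:[0,1)\to[0,M]$ such that $\phi=0$ on $[0,\rho_{l-\kappa})$, $\phi=M$ on $[\rho_{l+\kappa},1)$, and
\begin{equation}\label{eq:count}
\inf_{c\in\RR}\int_0^1|\phi-c|^q\,d\mu_t\le C(q),\quad0<q<\infty,
\end{equation}
whenever $W(t)>0$. The constant depends on $q$ only.
\end{lemma}

\begin{proof}
Suppose first that $W(t_0)=0$ for some $t_0\in I_l$. Then $\om(s)=0$ for almost all $s$ with $\beta(s,t_0)<r$. Since $\mu_t$ is concentrated on $\{s:\beta(s,t)<r\}$, it is concentrated on one side of $t_0$. Hence $\phi=M\chi_{[t_0,1)}$ is constant $\mu_t$-almost everywhere and has the required properties.

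Suppose now that $W>0$ on $I_l$. Choose disjoint intervals $E_i=(a_i,b_i)$, $1\le i\le M$, listed from left to right, and points $\tau_i\in I_l$ such that $\mu_{\tau_i}(E_i)\ge\frac12$. By \eqref{eq:kappa} we may assume that $E_i\subset(\rho_{l-\kappa},\rho_{l+\kappa})$. Define $\phi=\sum_{i=1}^M\chi_{[b_i,1)}$. If $t<\rho_\kappa$, then $\phi=0$ $\mu_t$-almost everywhere by \eqref{eq:kappa}, because $l\ge3\kappa$. Let therefore $t\ge\rho_\kappa$, and write $T_i=\mu_t(\{\phi\ge i\})$.

Fix $1\le i\le M$. If $t\le\tau_i$, then Lemma~\ref{le:order}(i) for the intervals $E_i$ and $[b_i,1)$ gives $T_i\le3\mu_t(E_i)$. If $t\ge\tau_i$, then the same lemma for $(0,a_i]$ and $E_i$ gives $1-T_{i-1}\le\mu_t((0,a_i])\le3\mu_t(E_i)$. Since $\mu_t(E_i)\le T_{i-1}-T_i$, in both cases
$$
\min\{T_i,1-T_{i-1}\}\le3(T_{i-1}-T_i).
$$
Let $c\ge0$ be the largest integer with $T_c>\frac12$. For $c+2\le i\le M$ the minimum equals $T_i$, and so $T_i\le\frac34T_{i-1}$. For $1\le i\le c$ it equals $1-T_{i-1}$, and so $1-T_{i-1}\le\frac34(1-T_i)$. It follows that $\mu_t(\{|\phi-c|\ge n\})\le2(\frac34)^{n-1}$ for all $n\in\N$, which proves \eqref{eq:count}.
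\end{proof}

\section{Oscillation of hyperbolic averages}

Throughout this section $\om\in\DDD$, $0<p\le1$ and $\|f\|_{\BMO(\Delta)_{\om,p,r}}\le1$. We study the continuous $2\pi$-periodic functions
$$
F_t(x)=\widehat f_{r,\om}(te^{ix}),\quad x\in\RR,\quad0\le t<1.
$$
For a bounded interval $J\subset\RR$ we write $\av{g}_J=\frac1{|J|}\int_Jg$, and we define the seminorms
$$
\|g\|_j=\sup_{|J|=2^{-j}}\av{|g-\av{g}_J|}_J,\quad j\ge0.
$$
Our aim is to estimate $\|F_t\|_j$. We will use the following consequence of the John--Str\"omberg theorem \cite{John,Stromberg} and Chebyshev's inequality.

\begin{letterlemma}\label{le:JS}
Let $0<p\le1$, and let $g$ be continuous on a compact interval $J_0$. If $\inf_{c\in\C}\av{|g-c|^p}_J\le1$ for all intervals $J\subset J_0$, then $\av{|g-\av{g}_{J_0}|}_{J_0}\le C(p)$.
\end{letterlemma}

We begin by finding the angular scale on which $F_t$ is essentially constant. Let $\e=\delta/5$. If $W(t)>0$, then the function
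$$
\Lambda_t(h)=\int_0^1\left(1-\frac h{2\theta(t,s)}\right)_+d\mu_t(s)=\frac1{\pi W(t)}\int_0^1(2\theta(t,s)-h)_+\,s\om(s)\,ds
$$
is continuous on $[0,\infty)$, equals $1$ at the origin, and decreases strictly until it vanishes. Hence there is a unique $\lambda(t)>0$ with $\Lambda_t(\lambda(t))=\e$.

\begin{lemma}\label{le:angular}
Let $t\in I_l$ and $W(t)>0$. Then the following statements hold:
\begin{itemize}
\item[\rm(i)] $|F_t(x)-F_t(y)|\lesssim1$ if $|x-y|\le\lambda(t)$;
\item[\rm(ii)] The set $G_t=\{s:0<\theta(t,s)\le\lambda(t)\}$ satisfies $\mu_t(G_t)\ge1-2\e$;
\item[\rm(iii)] $\lambda(t)\le2^{\kappa-l}$, and $\lambda$ is continuous on $I_l$ if $l\ge\kappa$ and $W>0$ on $I_l$;
\item[\rm(iv)] $\|F_t\|_j\lesssim1+2^{-j}w_l/W(t)$ for all $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The discs $\Delta(te^{ix},r)$ and $\Delta(te^{iy},r)$ cut from the circle $|\z|=s$ arcs whose intersection has angular measure at least $2\theta(t,s)-|x-y|$. Hence the intersection of the discs has $\om$-measure at least $\Lambda_t(|x-y|)W(t)\ge\e W(t)$. By integrating
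$$
|F_t(x)-F_t(y)|^p\le|f-F_t(x)|^p+|f-F_t(y)|^p
$$
over this intersection, we obtain $|F_t(x)-F_t(y)|^p\le2/\e$.

(ii). The first integrand in the definition of $\Lambda_t(\lambda(t))$ exceeds $\frac12$ where $\theta(t,s)>\lambda(t)$, so this set has $\mu_t$-measure at most $2\e$.

(iii). The bound follows from \eqref{eq:kappa}. The continuity holds because $\Lambda_t(h)$ is continuous in $t$, and strictly decreasing in $h$ where it is positive.

(iv). By \eqref{eq:kappa} and $\om\in\DD$,
$$
1-\e\le\lambda(t)\int_0^1\frac{d\mu_t(s)}{2\theta(t,s)}\le\frac{\lambda(t)w_{l-\kappa}}{\pi W(t)}\lesssim\frac{\lambda(t)w_l}{W(t)}.
$$
By (i), the oscillation of $F_t$ on an interval of length $2^{-j}$ is at most a constant times $1+2^{-j}/\lambda(t)$, and the assertion follows.
\end{proof}

The next lemma, which compares averages on different circles, is the key step.

\begin{lemma}\label{le:radial}
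Let $j\ge0$, $l\ge j+\kappa$ and $N_l<\infty$. Then $\|F_t-F_{t'}\|_j\lesssim N_l$ for all $t,t'\in I_l$.
\end{lemma}

\begin{proof}
Let $Q$ be one of the intervals of Lemma~\ref{le:chain}. By the triangle inequality, it suffices to show that
\begin{equation}\label{eq:goal}
\av{|F_t-F_{t'}|}_J\lesssim1,\quad t,t'\in Q,\quad|J|=2^{-j}.
\end{equation}

We first prove an $L^p$-estimate. Let $t\in Q$ and $|J|\ge\lambda(t)$. If $s\in G_t$ and $|\xi|<\theta(t,s)$, then Lemma~\ref{le:angular}(i) and the substitution $y=x+\xi$ give
$$
\frac1{|J|}\int_J|f(se^{iy})-F_t(y)|^p\,dy\lesssim1+\frac1{|J|}\int_{3J}|f(se^{i(x+\xi)})-F_t(x)|^p\,dx,
$$
where $3J$ is the concentric interval of triple length. We average over $\xi$, integrate over $s$ and use \eqref{eq:polar} to obtain
\begin{equation}\label{eq:level}
\begin{split}
\int_{G_t}\frac1{|J|}\int_J|f(se^{iy})-F_t(y)|^p\,dy\,d\mu_t(s)
&\lesssim1+\frac1{|J|}\int_{3J}\MO_{\om,p,r}(f)(te^{ix})^p\,dx\\
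&\lesssim1.
\end{split}
\end{equation}
If also $t'\in Q$, then the restriction of $\mu_t\wedge\mu_{t'}$ to $G_t\cap G_{t'}$ has mass at least $\delta-4\e=\e$, by Lemmas~\ref{le:chain} and~\ref{le:angular}(ii). Integrate the inequality
$$
|F_t(y)-F_{t'}(y)|^p\le|f(se^{iy})-F_t(y)|^p+|f(se^{iy})-F_{t'}(y)|^p
$$
over $y\in J$, and then in $s$ against this restriction. By \eqref{eq:level} we deduce
\begin{equation}\label{eq:Lp}
\av{|F_t-F_{t'}|^p}_J\lesssim1,\quad t,t'\in Q,\quad|J|\ge\max\{\lambda(t),\lambda(t')\}.
\end{equation}

We now raise the exponent to one. Let $t,t'\in Q$, and assume by symmetry that $\lambda(t')\le\lambda(t)$. Let $J_0$ be a compact interval of length $\lambda(t)$. We claim that
\begin{equation}\label{eq:allscales}
\inf_{c\in\C}\av{|F_{t'}-c|^p}_J\lesssim1,\quad J\subset J_0.
\end{equation}
If $|J|\le\lambda(t')$, this follows from Lemma~\ref{le:angular}(i). Otherwise, by the continuity of $\lambda$, there exists $\tau\in Q$ with $\lambda(\tau)=|J|$. Then $F_\tau$ has bounded oscillation on $J$, and \eqref{eq:Lp} applies to $\tau$, $t'$ and $J$. This proves \eqref{eq:allscales}.

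Since $F_t$ has bounded oscillation on $J_0$, the function $g=F_t-F_{t'}$ satisfies \eqref{eq:allscales} as well. Lemma~\ref{le:JS} thus gives $\av{|g-\av{g}_{J_0}|}_{J_0}\lesssim1$. Moreover, by \eqref{eq:Lp} and H\"older's inequality,
$$
|\av{g}_{J_0}|^p\le\av{|g|^p}_{J_0}+\av{|g-\av{g}_{J_0}|^p}_{J_0}\lesssim1.
$$
Hence $\av{|g|}_{J_0}\lesssim1$ for every interval $J_0$ of length $\lambda(t)$. As $\lambda(t)\le2^{\kappa-l}\le2^{-j}$, an interval of length $2^{-j}$ is covered by at most $2^{1-j}/\lambda(t)$ such intervals, and \eqref{eq:goal} follows.
\end{proof}

The angular and the radial estimates combine into the bound we need. Write
$$
M_{j,l}=\min\{N_l,2^{l-j}\},\qquad S_{j,k}=\sum_{l=j}^kM_{j,l},\qquad l,k\ge j,
$$
and $S_{j,k}=1$ for $k<j$.

\begin{proposition}\label{pr:F}
For all $j,k\ge0$ and $t\in I_k$ we have $W(t)\|F_t\|_j\lesssim2^{-k}w_kS_{j,k}$.
\end{proposition}

\begin{proof}
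We may assume that $W(t)>0$. Lemma~\ref{le:angular}(iv) and \eqref{eq:Wupper} give
\begin{equation}\label{eq:crude}
W(t)\|F_t\|_j\lesssim(2^{-k}+2^{-j})w_k,
\end{equation}
which settles the case $k<j$. Let $k\ge j$, and let $i$ be the smallest integer such that $i\ge j+\kappa$ and $N_l\le2^{l-j}$ for all $l$ with $i\le l\le k$. Either $i=j+\kappa$, or else $j\le i-1\le k$ and $M_{j,i-1}=2^{i-1-j}$. In both cases
\begin{equation}\label{eq:i}
2^{i-j}\lesssim S_{j,k}.
\end{equation}

Let $m$ be that of Lemma~\ref{le:B}(ii). If $k<i+m$, the assertion follows from \eqref{eq:crude} and \eqref{eq:i}. Let finally $k\ge i+m$. The annulus $\{\rho_i\le|\z|\le\rho_{i+m}\}$ has $\om$-measure at least $w_i/2$, and it can be covered by at most $C2^i$ discs of radius $r$ centered in it. Hence there exists $\tau\in[\rho_i,\rho_{i+m}]$ with $W(\tau)\gtrsim2^{-i}w_i$, and Lemma~\ref{le:angular}(iv) gives $\|F_\tau\|_j\lesssim2^{i-j}$. The segment from $\tau$ to $t$ is covered by the intervals $I_l$ with $i\le l\le k$, for which $N_l=M_{j,l}<\infty$. Therefore Lemma~\ref{le:radial} and \eqref{eq:i} yield
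$$
\|F_t\|_j\lesssim2^{i-j}+\sum_{l=i}^kN_l\lesssim S_{j,k}.
$$
An application of \eqref{eq:Wupper} finishes the proof.
\end{proof}

\section{Proofs of the main results}

It remains to connect $P_\om(f)$ with the functions $F_t$. Fix $\psi\in C^\infty(\RR)$, supported in $[\frac12,2]$, such that $\sum_{j\ge0}\psi(2^{-j}x)=1$ for $x\ge1$. If $g(z)=\sum_ng_nz^n$, we write $V_jg(z)=\sum_n\psi(2^{-j}n)g_nz^n$. Bernstein's inequality and the Schwarz lemma give $|(V_jg)'(z)|\le2^{j+1}\|V_jg\|_{H^\infty}|z|^{2^{j-1}-1}$ for $j\ge1$, while $V_0g(z)=g_1z$. Summing over $j$, we obtain the familiar estimate
\begin{equation}\label{eq:bloch}
\|g\|_*\lesssim\sup_{j\ge0}\|V_jg\|_{H^\infty}.
\end{equation}

\begin{lemma}\label{le:block}
Let $\om\in\DD$, $f\in L^1_\om$ and $F_t(x)=\widehat f_{r,\om}(te^{ix})$. Then
$$
\|V_jP_\om(f)\|_{H^\infty}\lesssim\frac1{w_j}\int_0^1t^{2^{j-2}}\|F_t\|_j\frac{W(t)}{(1-t)^2}\,dt,\quad j\ge0.
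$$
\end{lemma}

\begin{proof}
The measure $(1-|z|^2)^{-2}dA(z)$ is M\"obius invariant and gives $\Delta(0,r)$ the mass $\sinh^2r$. Hence the mean value property yields
$$
\overline\z^{\,n}=\frac1{\sinh^2r}\int_{\Delta(\z,r)}\overline z^{\,n}\frac{dA(z)}{(1-|z|^2)^2},\quad\z\in\D.
$$
We multiply by $f\om$ and integrate. Fubini's theorem applies because $f\in L^1_\om$, and it gives
\begin{equation}\label{eq:mvp}
\int_\D f(\z)\overline\z^{\,n}\om(\z)\,dA(\z)=\frac2{\sinh^2r}\int_0^1t^nc_n(F_t)\frac{tW(t)}{(1-t^2)^2}\,dt,
\end{equation}
where $c_n(F_t)$ is the $n$th Fourier coefficient of $F_t$. For $0<t<1$, set
$$
\Psi(y)=\Psi_{j,t}(y)=\psi(y)\frac{t^{2^jy}}{\om_{2^{j+1}y+1}},\quad\tfrac12\le y\le2,
$$
and $\Psi=0$ elsewhere. By \eqref{eq:P} and \eqref{eq:mvp}, it is enough to prove that
\begin{equation}\label{eq:mult}
\Big|\sum_n\Psi(2^{-j}n)c_n(F_t)e^{inx}\Big|\lesssim\frac{t^{2^{j-2}}}{w_j}\|F_t\|_j,\quad x\in\RR.
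\end{equation}

Let $\frac12\le y\le2$ and $0\le i\le3$. Since $a^{1/4}(\log\frac1a)^i$ is bounded for $0<a<1$, Lemma~\ref{le:B}(i) gives
$$
|\partial_y^it^{2^jy}|\lesssim t^{2^{j-2}},\qquad|\partial_y^i\om_{2^{j+1}y+1}|\lesssim\om_{2^{j-1}}\lesssim w_j\lesssim\om_{2^{j+1}y+1}.
$$
Thus $\|\Psi\|_{C^3}\lesssim t^{2^{j-2}}/w_j$. Consequently, $K(\xi)=\frac1{2\pi}\int_\RR\Psi(y)e^{iy\xi}\,dy$ satisfies
$$
|K(\xi)|\lesssim\frac{t^{2^{j-2}}}{w_j(1+|\xi|)^3},\qquad\int_\RR K(\xi)\,d\xi=\Psi(0)=0.
$$
By Fourier inversion, the sum in \eqref{eq:mult} equals
$$
\int_\RR K(\xi)\left(F_t(x-2^{-j}\xi)-\av{F_t}_J\right)d\xi,\qquad J=[x-2^{-j},x].
$$
The means of $F_t$ over two intervals of length $2^{-j}$ that overlap by one half differ by at most $4\|F_t\|_j$. Therefore
$$
\int_n^{n+1}|F_t(x-2^{-j}\xi)-\av{F_t}_J|\,d\xi\lesssim(1+|n|)\|F_t\|_j,\quad n\in\mathbb Z,
$$
and \eqref{eq:mult} follows by summing over $n$.
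\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Assume first that $\om\in\DD$ and that \eqref{eq:cond} holds. Since $M_{j,l}\ge1$, Lemma~\ref{le:B}(ii) shows that $\om\in\DDD$. By H\"older's inequality it suffices to consider $0<p\le1$. Let $\|f\|_{\BMO(\Delta)_{\om,p,r}}\le1$. For $t\in I_k$ we have $t^{2^{j-2}}\le\exp(-2^{j-k-3})$, and so Lemma~\ref{le:block} and Proposition~\ref{pr:F} yield
$$
\|V_jP_\om(f)\|_{H^\infty}\lesssim\frac1{w_j}\sum_{k=0}^{j-1}\exp(-2^{j-k-3})w_k+\frac1{w_j}\sum_{k=j}^\infty w_kS_{j,k}.
$$
The first term is bounded because $w_k\le C^{j-k}w_j$. As for the second, Lemma~\ref{le:B}(ii) and \eqref{eq:cond} give
$$
\sum_{k=j}^\infty w_kS_{j,k}=\sum_{l=j}^\infty M_{j,l}\sum_{k=l}^\infty w_k\lesssim\sum_{l=j}^\infty M_{j,l}w_l\lesssim w_j.
$$
Hence $\|P_\om(f)\|_*\lesssim1$ by \eqref{eq:bloch}, and the boundedness follows by homogeneity.

Bloch functions are Lipschitz with respect to $\beta$ \cite[Theorem~5.5]{Zhu}. They also belong to $L^q_\om$ for every $0<q<\infty$, since they grow at most logarithmically and $w_j$ decays geometrically. Thus $\B\subset\BMO(\Delta)_{\om,p,r}$ for all $0<p<\infty$. By \eqref{eq:P}, $P_\om$ fixes every analytic function in $L^1_\om$. This proves the last assertion of the theorem.

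Conversely, assume that $P_\om:\BMO(\Delta)_{\om,p,r}\to\B$ is bounded. Then so is $P_\om:L^\infty\to\B$, and hence $\om\in\DD$ by \cite[Theorem~1]{PR2021}. Fix $j\ge0$ and $L\ge j+3\kappa$. For $j+3\kappa\le l\le L$, let $\phi_l$ be the function of Lemma~\ref{le:count} with $M=M_{j,l}$. Define the bounded function
$$
f(se^{iy})=\Phi(s)e^{iny},\qquad n=2^j,\qquad\Phi=\sum_{l=j+3\kappa}^L\phi_l.
$$
We claim that $\|f\|_{\BMO(\Delta)_{\om,p,r}}\lesssim1$, uniformly in $j$ and $L$.

Let $z=te^{ix}$ with $t\in I_k$ and $W(t)>0$. By \eqref{eq:kappa}, on $\Delta(z,r)$ the function $\phi_l(|\z|)$ vanishes if $l\ge k+2\kappa$, and is constant if $l\le k-2\kappa$. Since $\phi_l\le2^{l-j}$, we have $\Phi(|\z|)\lesssim2^{k-j}$ there. Using \eqref{eq:kappa} once more, we get
$$
|f(\z)-\Phi(|\z|)e^{inx}|\le\Phi(|\z|)\,n\,\theta(t,|\z|)\lesssim1,\quad\z\in\Delta(z,r).
$$
Let $q=\max\{1,p\}$. At most $4\kappa$ of the functions $\phi_l(|\z|)$ are non-constant on $\Delta(z,r)$, and therefore \eqref{eq:polar} and \eqref{eq:count} give
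\begin{align*}
\MO_{\om,p,r}(f)(z)&\le2\inf_{c\in\C}\left(\frac1{W(t)}\int_{\Delta(z,r)}|f-c|^q\om\,dA\right)^{\frac1q}\\
&\lesssim1+\inf_{c\in\RR}\|\Phi-c\|_{L^q(\mu_t)}\lesssim1.
\end{align*}
The claim is proved.

By \eqref{eq:P},
$$
P_\om(f)(z)=\frac{z^n}{\om_{2n+1}}\int_0^1\Phi(s)s^{n+1}\om(s)\,ds.
$$
Now $\|z^n\|_*\asymp1$, $\om_{2n+1}\asymp w_j$, and $s^{n+1}\ge\frac14$ for $s\ge\rho_{j+1}$. The boundedness of $P_\om$ thus implies
$$
w_j\gtrsim\int_0^1\Phi(s)s^{n+1}\om(s)\,ds\ge\frac14\sum_{l=j+3\kappa}^LM_{j,l}w_{l+\kappa}\gtrsim\sum_{l=j+3\kappa}^LM_{j,l}w_l.
$$
We let $L\to\infty$. The terms with $j\le l<j+3\kappa$ contribute at most $2^{3\kappa}w_j$, and hence \eqref{eq:cond} is satisfied.
\end{proof}

The other two theorems follow by estimating the numbers $N_l$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
The equivalence of (iii) and (iv) is \cite[Theorem~3]{PR2021}, and (ii) trivially implies (i). If (i) holds, then Theorem~\ref{th:2} gives $\om\in\DD$ and $\sum_{l\ge j}w_l\lesssim w_j$. Hence $\om\in\DDD$ by Lemma~\ref{le:B}(ii).

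Assume (iv), and let $m$ be that of Lemma~\ref{le:B}(ii). The box
$$
\{se^{i\xi}:\rho_l\le s\le\rho_{l+m},\ |\xi|\le2^{-l}\}
$$
contains $I_l$, has $\om$-measure comparable to $2^{-l}w_l$, and has hyperbolic diameter less than some $r_0=r_0(m)$. If $r\ge r_0$, it follows that $W(t)\gtrsim2^{-l}w_l$ for $t\in I_l$. Therefore, if $\{a<|\z|<b\}$ dominates $\Delta(t,r)$ for some $t\in I_l$, then \eqref{eq:kappa} yields
$$
w_l\lesssim\int_{(a,b)\cap[\rho_{l-\kappa},1)}\om(s)\,ds.
$$
By summing over disjoint annuli we deduce $N_l\lesssim w_{l-\kappa}/w_l\lesssim1$. Thus \eqref{eq:cond} follows from Lemma~\ref{le:B}(ii), and Theorem~\ref{th:2} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Since $\om\in\DD$, the statement (iii) is equivalent to
\begin{equation}\label{eq:iii}
\sum_{l=j}^\infty2^{l-j}w_l\lesssim w_j,\quad j\ge0.
\end{equation}
This condition and the membership in $\DD$ pass to every $\nu$ with $\widehat\nu\asymp\widehat\om$. Hence (iii) implies (i) by Theorem~\ref{th:2}, and (i) clearly implies (ii).

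Assume (ii). Choose $m\ge2\kappa$ such that $w_{j+m}\le w_j/2$ for all $j\ge0$, and define
$$
\nu(s)=c_n(1-s)^{\gamma_n},\quad\rho_{nm}\le s<\rho_{(n+1)m},\quad n\ge0.
$$
Here $\gamma_n>0$ will be fixed below, and $c_n>0$ is chosen so that the integral of $\nu$ over this interval equals $w_{nm}-w_{(n+1)m}$. Then $\nu$ is strictly positive and $\widehat\nu(\rho_{nm})=w_{nm}$. Hence $\widehat\nu\asymp\widehat\om$, whatever the exponents $\gamma_n$ are.

Let $l_n=nm+\kappa$ and $t\in I_{l_n}$. By \eqref{eq:kappa}, the disc $\Delta(t,r)$ lies in $\{\rho_{nm}\le|\z|<\rho_{(n+1)m}\}$. Its distance $t^-$ from the origin is positive and strictly increasing in $t$. For each $\eta>0$, the proportion of $\nu(\Delta(t,r))$ carried by $\{t^-<|\z|<t^-+\eta\}$ depends only on $\gamma_n$ and tends to $1$ as $\gamma_n\to\infty$. Take $2^{l_n}$ distinct points $t\in I_{l_n}$, then $\eta$ so small that the corresponding annuli are disjoint, and finally $\gamma_n$ so large that each annulus dominates its disc. This gives $N_{l_n}(\nu,r)\ge2^{l_n}$.

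By (ii) and Theorem~\ref{th:2}, applied to $\nu$, we now have
$$
\sum_{n:\,l_n\ge j}2^{l_n-j}w_{l_n}\lesssim w_j,\quad j\ge0.
$$
For each $l\ge0$ there is an $n$ with $l\le l_n\le l+m$, and then $2^lw_l\lesssim2^{l_n}w_{l_n}$. Therefore \eqref{eq:iii} holds, and the proof is complete.
\end{proof}

We finish by justifying the comment on $p<1$ made after Theorem~\ref{th:1}. Suppose that no disc of radius $r$ is null. If $\widehat f_{r,\om}(z)$ is replaced by the best constant in the definition of $\MO_{\om,p,r}$, then the space does not change for $p\ge1$, but for $p<1$ the projection is never bounded. Indeed, let $\z_0\in\D\setminus\{0\}$ belong to the support of $\om\,dA$, let $E$ be a small Euclidean disc centered at $\z_0$, and put $f=\chi_E/\om(E)$. The function $z\mapsto\om(\Delta(z,r))$ is continuous and positive, so it is bounded below on compact sets. The choice of the constant $0$ then shows that the modified oscillation of $f$ is at most $C\om(E)^{1/p-1}$. This tends to zero as $E$ shrinks to $\z_0$, whereas $(P_\om f)'(0)\to\overline{\z_0}/(2\om_3)\ne0$.

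\end{document}
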